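\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\THR}{\mathsf{THR}}
\newcommand{\MAJ}{\mathsf{MAJ}}

\begin{document}

\title{Superlinear Lower Bounds for the Size of Threshold Circuits\\ with an Unrestricted Output Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a function in P requires $n^{3/2}/(\log n)^{O(d^2)}$ gates and
$n^{5/2}/(\log n)^{O(d^2)}$ wires in depth-two circuits of polynomial threshold gates of any
fixed degree $d$. This extends to all degrees the exponents that Kane and Williams [STOC 2016]
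obtained for $d=1$, and it improves the exponents $1/2+1/d$ and $3/2+1/d$ of Kabanets, Kane and
Lu [STOC 2017]. We also prove superlinear gate lower bounds for linear threshold circuits of
depth three. They hold whenever one of the two upper layers has weight at most
$2^{n^{1-\varepsilon}}$, all other weights being arbitrary reals. With no condition on the
weights, we prove that $\Omega(n^{5/3}/\log^{3/2}n)$ wires are necessary in depth three.
The proofs use a form of the method of Ne\v{c}iporuk and Andreev in which only the bottom of the
circuit is counted, and the remaining gates are controlled by sign-rank.

\medskip\noindent
{\bf Keywords:} Superlinear Lower Bounds, Threshold Circuits, Polynomial Threshold Functions, Sign-Rank
\end{abstract}

\section{Introduction}

Threshold circuits resist lower bound techniques already at depth two. Write $\THR$ for a linear
threshold gate with arbitrary weights, and $\MAJ$ for one with polynomially bounded integer
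weights. Exponential lower bounds are known for $\MAJ\circ\MAJ$ \cite{HMPST93}, for
$\MAJ\circ\THR$ \cite{Nisan93} and for $\THR\circ\MAJ$ \cite{Forster02,FKLMSS01}. For
$\THR\circ\THR$, and for larger depths, the best bounds were for a long time a linear number of
gates \cite{GT91,ROS94} and a subquadratic number of wires \cite{IPS97}. Kane and Williams
\cite{KW16} passed both limits. They proved that functions in P require $n^{3/2-o(1)}$ gates and
$n^{5/2-o(1)}$ wires in $\THR\circ\THR$ circuits and in $\MAJ\circ\THR\circ\THR$ circuits.

These results have since been extended in several directions. Larger exponents, and other circuit
classes, can be handled if the hard function is only required to lie in
$\mathrm{E}^{\mathrm{NP}}$ \cite{ACW16,CTW26}. Li, Reichman, Williams and Wu \cite{LRWW26} treat
depth-three sigmoidal circuits with bounded output weights. Assuming a recent theorem on the
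asymptotic spectrum of tensors, Tomar \cite{Tomar26} obtains exponential bounds for exact linear
combinations of threshold gates. The work closest to ours is that of Kabanets, Kane and Lu
\cite{KKL17}, who allow each gate to be the sign of a polynomial of degree $d$. For depth-two
circuits of such gates they prove lower bounds of $n^{1/2+1/d}/(\log n)^{O(d^2)}$ gates and
$n^{3/2+1/d}/(\log n)^{O(d^2)}$ wires. As soon as $d\geq 2$, the first bound is sublinear and the
second is subquadratic. To our knowledge, no function in P was known to need a superlinear number
of gates in this model, even for $d=2$.

In this work we settle that problem for every fixed degree. Our main result
(Theorem~\ref{thm:main}) gives a function in P that requires
\[
\frac{n^{3/2}}{(\log n)^{O(d^2)}}\ \mbox{ gates}\qquad\mbox{and}\qquad
\frac{n^{5/2}}{(\log n)^{O(d^2)}}\ \mbox{ wires}
\]
in depth-two circuits of degree-$d$ polynomial threshold gates. Thus the exponents do not depend
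on the degree.

The same method applies in depth three. It gives a bound of $\Omega(n^{3/2}/\log^{5/2}n)$ gates
for $\THR\circ\MAJ\circ\THR$ circuits, which appears to be the first superlinear gate bound for a
function in P against depth-three threshold circuits whose output gate has arbitrary weights. More
generally, $\Omega(n^{1+\varepsilon/2}/\log^{3/2}n)$ gates are needed whenever the middle gates or
the output gate have weight at most $2^{n^{1-\varepsilon}}$. The bound remains superlinear up to
weight $2^{\Omega(n/\log^4n)}$ (Corollary~\ref{cor:weights}). For comparison, weight
$2^{O(n\log n)}$ always suffices in a circuit with $O(n)$ gates \cite{Muroga71}. We do not close
this last gap, so a superlinear \emph{gate} bound for unrestricted $\THR\circ\THR\circ\THR$
circuits remains open. For that class we prove a bound of $\Omega(n^{5/3}/\log^{3/2}n)$
\emph{wires} (Theorem~\ref{thm:wires}).

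These bounds are out of reach of the earlier arguments. In depth two, the proofs in
\cite{KW16,KKL17} count restricted circuits, output gate included. An output gate of degree $d$
with $b$ inputs has about $b^d$ coefficients, and this is the source of the exponent $1/d$. In
depth three, the proof in \cite{KW16} removes the output gate with the discriminator lemma of
\cite{HMPST93}, which needs small output weights. The wire bounds for arbitrary weights in
\cite{IPS97}, and their recent improvement in \cite{ZL26}, are bounds for parity. Parity has
depth-three circuits with $O(n^{3/2})$ wires \cite{PS94}, so it cannot yield the exponent $5/3$.
Finally, the sign-rank bound of \cite{FKLMSS01} does not allow even a layer of gates with large
weights below the output gate, let alone two layers.

\section{Proof Techniques}

We work in the setting introduced by Ne\v{c}iporuk \cite{Nechiporuk66} and Andreev
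\cite{Andreev87}. Half of the input is a string $z$. The other half is restricted at random until
only $k$ variables are free, and we denote their values by $y$. As $z$ varies, the hard function
produces $2^{\Omega(n)}$ different functions of $y$. The usual conclusion is that the restricted
circuit cannot be described with $o(n)$ bits. This says nothing about a circuit whose upper part
has more than $n$ parameters, because no restriction is known to simplify that part.

We therefore describe only the bottom layer. For a typical $z$, all but about a $\sqrt{k/n}$
fraction of the bottom gates become essentially constant. If there are fewer than $n^{3/2}$ such
gates, up to the relevant lower-order factors, then the surviving ones have a short description.
We keep the values of $z$ that share the most frequent description. They form a set of density at
least $2^{-n/16}$. On this set, and after deleting a few values of $y$, each bottom gate depends on
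$z$ alone or on $y$ alone. We never describe the values of the gates of the first kind.

The rest of the circuit is then a two-party computation, and its size matters only through a
dimension. In the simplest case, the functions of $y$ that enter the output gate lie in one linear
space of polynomial dimension, the same for all remaining $z$. The argument of the output gate is
then a matrix of rank $n^{O(d)}$. We contradict this with Forster's theorem \cite{Forster02}, for a
function whose matrix has sign-rank $2^{\Omega(k)}$ on \emph{every} sufficiently dense rectangle.
The degree is paid for by increasing $k$, which costs only logarithmic factors. Taking $k$
polynomial in $n$ lets us handle exponentially large weights.

Several ingredients are borrowed. Applying Andreev's argument to threshold gates is due to Kane and
Williams \cite{KW16}, and placing a code inside Andreev's function goes back to Komargodski and Raz
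\cite{KR13}. For gates of higher degree we use the restriction lemma of \cite{KKL17}.
Proposition~\ref{prop:live} is a variant of the restriction lemmas in \cite{KW16,CSS18}.
Eliminating a threshold gate by passing to a subrectangle is the idea behind the linear bounds of
\cite{GT91,ROS94}. Bounding the rank of a layer of small-weight gates is the idea of
\cite{FKLMSS01}. The moment computation in Lemma~\ref{lem:hard} is of the kind used for unbalanced
two-source extractors \cite{Raz05}. What is new is the division of the circuit into a part that is
counted and a part that is bounded by rank.

\section{Preliminaries}

Logarithms are to base two, and $n$ is always assumed to be sufficiently large. We write $[P]$ for
the truth value, in $\{0,1\}$, of a statement $P$.

A \emph{polynomial threshold gate of degree $d$} computes $[p(u)\geq0]$ from its Boolean inputs
$u$, where $p$ is a real polynomial of degree at most $d$. By adding a small positive constant to
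$p$, we may assume that $p$ has no Boolean zero. A \emph{threshold gate} is a gate of degree one,
that is, a gate $[\sum_iw_iu_i\geq\theta]$. It has \emph{weight} at most $2^B$ if the $w_i$ are
integers and $\sum_i|w_i|\leq2^B$. A \emph{counting gate} of weight at most $2^B$ computes
$\varphi(\sum_iw_iu_i)$, for such integers $w_i$ and an arbitrary function
$\varphi:\Z\to\{0,1\}$. Majority gates, modular gates and symmetric gates are counting gates, and
so are threshold gates of weight at most $2^B$.

In a circuit of depth two, the \emph{bottom} gates read variables, and the \emph{output} gate reads
variables and bottom gates. A circuit of depth three also has \emph{middle} gates, which read
variables and bottom gates and may be read by the output gate. The number of \emph{wires} is the
sum of all fan-ins. Gates of fan-in zero can be removed, so there are at least as many wires as
gates.

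For a matrix $M\in\{-1,1\}^{Z\times Y}$ with spectral norm $\|M\|$, let
\[
\Delta(M)=\frac{\sqrt{|Z||Y|}}{\|M\|}.
\]
We use the following two results.

\begin{theorem}[Forster \cite{Forster02}]\label{thm:forster}
Let $M\in\{-1,1\}^{Z\times Y}$, and let $A$ be a real matrix with $A(z,y)M(z,y)>0$ for all $z$ and
$y$. Then $A$ has rank at least $\Delta(M)$.
\end{theorem}

\begin{theorem}[Block Restriction Lemma, Kabanets, Kane and Lu \cite{KKL17}]\label{thm:kkl}
Let $g$ be a polynomial threshold function of degree $d$ whose variables are partitioned into
$m\geq16$ blocks, and let $0<\delta\leq1/16$. Choose a block uniformly at random, and assign
independent uniform values to all variables outside it. Except with probability
\[
m^{-1/2}\,\bigl(\log m\cdot\log(1/\delta)\bigr)^{O(d^2)},
\]
the restricted function agrees with a constant on all but a $\delta$ fraction of its inputs.
\end{theorem}

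\section{Restricted Gates as Matrices}\label{sec:matrices}

From now on $n=2km$, where $m$ is even and $k\geq4\log n$. The variables are a string $z$ of $km$
bits and a string $x$ of $km$ bits. The variables of $x$ are divided into $k$ groups
$X_1,\dots,X_k$ of size $m$. Let $y(x)\in\{0,1\}^k$ be the vector whose $i$-th coordinate is the
parity of the group $X_i$.

A \emph{restriction} $\rho$ leaves one variable free in each group and assigns values to the other
variables of $x$. It does not touch $z$. In a \emph{random restriction}, the free variables and the
assigned values are uniform and independent. The same distribution can be generated as follows.
Order each group at random, let the $j$-th block consist of the $j$-th variables of all groups,
leave one random block free, and assign random values to the other blocks. Hence, conditioned on
the orderings, a random restriction is a block restriction as in Theorem~\ref{thm:kkl}.

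Once $\rho$ is fixed, the free variable of $X_i$ equals $y_i$ or $1-y_i$. So every gate becomes a
function of $(z,y)$, which we regard as a matrix with \emph{rows} $z\in\{0,1\}^{km}$ and
\emph{columns} $y\in\{0,1\}^k$. For a Boolean function $f(z,x)$, let $M_{f,\rho}$ be the matrix with
entry $1$ where the restricted function equals $1$, and entry $-1$ elsewhere. The \emph{density} of
a set of rows or columns is the fraction of all rows or columns that it contains.

\begin{definition}[Large Rectangle]
A rectangle $Z\times Y$ is \emph{large} if $Z$ has density at least $2^{-n/16}$ and $Y$ has density
at least $1/2$.
\end{definition}

A matrix of the form $[a(z)+b(y)\geq0]$, with real functions $a$ and $b$, will be called a
\emph{comparison}. A threshold gate that reads only variables is a comparison under every
restriction. Let $Q$ be the power of two with $n^3\leq Q<2n^3$. Note that $Q$ divides $2^k$.

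\begin{definition}[Cells and Positions]\label{def:cells}
Consider a comparison $[a(z)+b(y)\geq0]$. List all columns in nondecreasing order of $b$, breaking
ties in a fixed way, and cut the list into $Q$ consecutive \emph{cells} of equal size. An index
$c\in\{1,\dots,Q\}$ is \emph{admissible} for $z$ if row $z$ is $0$ on all cells before the $c$-th
and is $1$ on all cells after it. The \emph{position} of $z$ is $1$ if $1$ is admissible.
Otherwise it is $Q$ if $Q$ is admissible, and otherwise it is the least admissible index. The
comparison is \emph{live} at $z$ if the position is neither $1$ nor $Q$.
\end{definition}

Every row is nondecreasing along the list, so an admissible index exists. The cells do not depend
on $z$. If the comparison is live at $z$, then row $z$ takes each of the values $0$ and $1$ on more
than a $1/Q$ fraction of the columns.

\begin{proposition}\label{prop:live}
There is an absolute constant $C$ with the following property. Let $g$ be a threshold gate that
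reads $t$ variables, and let $\pi=C\sqrt{(\log n)/m}$. For every $z$, the probability that $g$ is
live at $z$ under a random restriction is at most $\min\{\pi,\,t/m\}$.
\end{proposition}

The proof is a Littlewood--Offord argument, and is given in Appendix~\ref{app:live}.

\subsection{Separating the Rows from the Columns}

The next lemma is the counting step. The numbers $\omega_h$ in its statement are used only for the
wire bound in depth three.

\begin{lemma}[Separation]\label{lem:separation}
Let $g_1,\dots,g_s$ be threshold gates that read only variables, where $s\leq n^2$. Let $t_h$ be the
fan-in of $g_h$, and let $\omega_1,\dots,\omega_s\geq0$. Suppose that
\begin{equation}\label{eq:budget}
\sum_{h=1}^s\min\{\pi,\,t_h/m\}\ \leq\ \frac{n}{1000\log n}.
\end{equation}
Then there are a restriction $\rho$, a set $Z$ of rows of density at least $2^{-n/32}$, a set $Y$ of
columns of density at least $1-3/n$, and a set $L\subseteq\{1,\dots,s\}$, such that the following
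hold.
\begin{enumerate}
\item If $h\in L$, then on $Z\times Y$ the gate $g_h$ depends only on $y$.
\item If $h\notin L$, then on $Z\times Y$ the gate $g_h$ depends only on $z$.
\item $\sum_{h\in L}\omega_h\leq4\pi\sum_{h=1}^s\omega_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L(\rho,z)$ be the set of indices of the gates that are live at $z$ under $\rho$. Call
$(\rho,z)$ \emph{good} if
\[
|L(\rho,z)|\leq\frac{n}{250\log n}\qquad\mbox{and}\qquad
\sum_{h\in L(\rho,z)}\omega_h\leq4\pi\sum_{h=1}^s\omega_h .
\]
Choose $\rho$ and $z$ at random. By Proposition~\ref{prop:live} and Markov's inequality, each of the
two conditions fails with probability at most $1/4$. We may therefore fix $\rho$ so that
$(\rho,z)$ is good for at least half of the rows $z$.

The \emph{record} of such a row is the set of pairs $(h,c_h)$, where $h\in L(\rho,z)$ and $c_h$ is
the position of $z$ for $g_h$. Since $sQ+1\leq n^6$, the number of records is at most
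\[
(sQ+1)^{n/(250\log n)}\leq2^{0.024n}.
\]
Let $Z$ be the set of good rows with the most frequent record. Its density is at least
$2^{-1-0.024n}\geq2^{-n/32}$. Let $L$ be the common value of $L(\rho,z)$ on $Z$. Then the third
property holds.

Delete the first and the last cell of every gate, and also the cell $c_h$ of $g_h$ for every
$h\in L$. This removes at most a $3s/Q\leq3/n$ fraction of the columns. Let $Y$ be the set of
remaining columns, and let $(z,y)\in Z\times Y$. If $h\in L$, then $g_h(z,y)=1$ exactly when the
cell of $y$ comes after $c_h$, and this does not depend on $z$. If $h\notin L$, then the position
of $z$ is $1$ or $Q$. Row $z$ of $g_h$ is $1$ throughout $Y$ in the first case, and $0$ throughout
$Y$ in the second.
\end{proof}

On the rectangle given by Lemma~\ref{lem:separation}, every linear form in $g_1,\dots,g_s$ can be
written as $a(z)+b(y)$, where $b$ collects the terms with index in $L$. In particular, a threshold
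gate that reads $g_1,\dots,g_s$ agrees there with a comparison. (Extend $a$ and $b$ by zero outside
$Z$ and $Y$.) A small number of these comparisons can be removed outright.

\begin{lemma}[Freezing]\label{lem:freezing}
Let $Z$ and $Y$ have densities at least $2^{-n/32}$ and $1-3/n$ respectively. Given
$r\leq n/(200\log n)$ comparisons, there is a large rectangle $Z'\times Y'\subseteq Z\times Y$ on
which each of them depends only on $y$.
\end{lemma}
\begin{proof}
A row has at most $Q^r\leq2^{n/50}$ possible tuples of positions for the $r$ comparisons. Let $Z'$
consist of the rows in $Z$ with the most frequent tuple. Its density is at least
$2^{-n/32-n/50}\geq2^{-n/16}$. Let $Y'$ be obtained from $Y$ by deleting, for each comparison, the
cell named in this tuple. The density of $Y'$ is at least $1-3/n-r/Q\geq1/2$. On $Z'\times Y'$ the
value of each comparison is determined by the cell of $y$.
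\end{proof}

\section{Upper Bounding $\Delta$ for Functions with Small Circuits}\label{sec:upper}

\begin{definition}[Reducible Function]
A function $f(z,x)$ is \emph{reducible} if there are a restriction $\rho$ and a large rectangle such
that the corresponding submatrix $M$ of $M_{f,\rho}$ satisfies $\Delta(M)<2^{k/4}$.
\end{definition}

We will show that small circuits compute only reducible functions. We begin with two ways of
bounding $\Delta$ in terms of the output gate. In both lemmas a circuit for $f$, a restriction
$\rho$ and a rectangle $Z\times Y$ are fixed, and $M$ is the corresponding submatrix of
$M_{f,\rho}$.

\begin{lemma}\label{lem:rank}
Suppose that the output gate is a polynomial threshold gate of degree $D$. Let $V\subseteq\R^Y$ be
a linear space that contains the constant functions. Suppose that $V$ also contains the function
$y\mapsto g(z,y)$, for every input $g$ of the output gate and every $z\in Z$. Then
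$\Delta(M)\leq(\dim V)^D$.
\end{lemma}
\begin{proof}
Let $A(z,y)$ be the value of the polynomial of the output gate. It has the same sign as $M(z,y)$.
Every row of $A$ is a linear combination of pointwise products of $D$ elements of $V$. These
products span a space of dimension at most $(\dim V)^D$. Now apply Theorem~\ref{thm:forster}.
\end{proof}

The second lemma combines the discriminator argument of \cite{HMPST93} with the standard dyadic
decomposition of a comparison.

\begin{lemma}\label{lem:margin}
Suppose that the output gate is a threshold gate of weight at most $2^B$, where $B\geq0$, and that
each of its inputs agrees with a comparison on $Z\times Y$. Then $\Delta(M)\leq2^{B+3}(k+1)$.
\end{lemma}
\begin{proof}
Write $\langle\cdot,\cdot\rangle$ for the entrywise inner product of matrices on $Z\times Y$. Let
$g$ be a comparison, and list $Y$ so that every row of $g$ is the indicator of a prefix. By the
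binary expansion of its length, a prefix is a disjoint union of dyadic intervals, at most one of
each length $1,2,\dots,2^k$. Hence $g=A_0+\dots+A_k$, where each row of $A_i$ is zero or is the
indicator of a dyadic interval of length $2^i$. So $A_i$ is the indicator of a union of rectangles
$Z_j\times Y_j$, in which the sets $Z_j$ are pairwise disjoint and so are the sets $Y_j$. By the
Cauchy--Schwarz inequality,
\[
|\langle M,A_i\rangle|\leq\|M\|\sum_j\sqrt{|Z_j||Y_j|}\leq\|M\|\sqrt{|Z||Y|}.
\]
It follows that $|\langle M,g\rangle|\leq(k+1)\|M\|\sqrt{|Z||Y|}$.

Write the output gate as $[\sum_jw_jg_j\geq\theta]$. We may take $\theta$ to be an integer with
$|\theta|\leq2^B+1$. The matrix $S=2\sum_jw_jg_j-2\theta+1$ has odd integer entries with the signs
of $M$, so $\langle M,S\rangle\geq|Z||Y|$. The constant $1$ is a comparison, so $S$ is a combination
of comparisons whose coefficients have total absolute value at most $2^{B+3}$. Therefore
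$|Z||Y|\leq2^{B+3}(k+1)\|M\|\sqrt{|Z||Y|}$.
\end{proof}

\begin{theorem}[Main Technical Theorem]\label{thm:technical}
There are an absolute constant $c>0$ and constants $e_d=O(d^2)$ such that $f$ is reducible in each
of the following cases.
\begin{enumerate}[(i)]
\item The degree $d$ is fixed and $\log^2n\leq k\leq2\log^2n$. The function $f$ has a depth-two
circuit of at most $n^3$ polynomial threshold gates of degree $d$, in which at most
$n^{3/2}/(\log n)^{e_d}$ bottom gates have fan-in greater than $m$.
\item We have $B\geq\log n$, $D\geq1$, $k\geq20DB$ and $m\geq\log^4n$. The function $f$ has a
depth-three circuit whose bottom layer consists of at most $cn\sqrt m/\log^{3/2}n$ threshold gates,
and which is of one of the following two types.
\begin{enumerate}[(a)]
\item The output gate is a polynomial threshold gate of degree $D$. The middle layer consists of at
most $2^B$ counting gates of weight at most $2^B$, and at most $n/(200\log n)$ arbitrary threshold
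gates.
\item The output gate is a threshold gate of weight at most $2^B$. The middle layer consists of
arbitrary threshold gates.
\end{enumerate}
\item We have $n^{1/3}\leq k\leq2n^{1/3}$. The function $f$ has a depth-three circuit of threshold
gates with at most $cn^{5/3}/\log^{3/2}n$ wires.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Call a bottom gate \emph{heavy} if its fan-in is greater than $m$, and \emph{light} otherwise.
Let $s$ be the number of heavy gates, and let $J=\lceil\log n\rceil$.

Under a random restriction, the number of free variables of $x$ read by a light gate is a sum of $k$
independent indicators with total mean at most $1$. It is at least $J$ with probability at most
$1/J!=n^{-\omega(1)}$. So with probability $1-o(1)$, every light gate reads fewer than $J$ of these
variables.

For fixed $z$, a heavy gate is a polynomial threshold function of degree at most $d$ in $x$. Apply
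Theorem~\ref{thm:kkl} with $\delta=2^{-k-1}$. A function of $k$ variables that agrees with a
constant on all but this fraction of its inputs is constant. Hence the expected number of heavy
gates whose row $z$ is not constant is at most
\[
\mu=s\,m^{-1/2}\bigl((k+1)\log m\bigr)^{O(d^2)}\leq n(\log n)^{O(d^2)-e_d}.
\]
By Markov's inequality and averaging, we can fix $\rho$ with two properties. Every light gate reads
fewer than $J$ free variables of $x$. Moreover, for at least half of all $z$, at most $4\mu$ heavy
gates have a nonconstant row $z$.

The record of such a $z$ lists these heavy gates, together with their rows. Each row is a
polynomial threshold function of degree $d$ on $\{0,1\}^k$. Such a function is determined by a
region of an arrangement of $2^k$ hyperplanes in a space of dimension at most $(k+1)^d$. So there
are at most $T=(2^k+1)^{(k+1)^d}$ of them, and $\log T=(\log n)^{O(d)}$. The number of records is at
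most $(sT+1)^{4\mu}$, which is at most $2^{n/32}$ for a suitable $e_d=O(d^2)$. Let $Z$ be the set of
rows with the most frequent record, and let $Y=\{0,1\}^k$. The rectangle $Z\times Y$ is large.

Let $V$ be spanned by the functions listed in this record and by the multilinear monomials in $y$ of
degree at most $J$. For $z\in Z$, row $z$ of a heavy gate is constant or is listed in the record.
Row $z$ of a light gate, or of a variable, depends on at most $J$ coordinates of $y$. So all these
rows lie in $V$. We have
\[
\dim V\leq s+(k+1)^J=2^{O(\log n\log\log n)}=2^{o(k)}.
\]
Lemma~\ref{lem:rank} now gives $\Delta(M)\leq(\dim V)^d<2^{k/4}$.

\medskip
In the other two cases we regard each variable as an additional bottom gate of fan-in one. The upper
layers then read only gates, and their weights are unchanged.

\medskip
(ii) The number of bottom gates is now $s\leq cn\sqrt m/\log^{3/2}n+n$. Since $m\geq\log^4n$,
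\[
s\pi\leq\frac{cCn}{\log n}+\frac{Cn}{\log^{3/2}n}.
\]
So \eqref{eq:budget} holds when $c$ is small enough. Let $\rho$, $Z$, $Y$ and $L$ be given by
Lemma~\ref{lem:separation}, with all $\omega_h=0$.

Suppose that the circuit is of type (a). The arbitrary threshold gates of the middle layer agree
with comparisons on $Z\times Y$. By Lemma~\ref{lem:freezing}, they depend only on $y$ on some large
rectangle $Z'\times Y'\subseteq Z\times Y$. On this rectangle a counting gate $g$ equals
$\varphi_g(a_g(z)+b_g(y))$, where $b_g$ takes at most $2^B+1$ values. Each row of $g$ is therefore a
linear combination of the indicators of the level sets of $b_g$.

Let $V\subseteq\R^{Y'}$ be spanned by these indicators for all counting gates, by the constant $1$,
by the gates in $L$, and by the frozen middle gates. Then $V$ contains every row of every bottom or
middle gate. Also
\[
\dim V\leq2^B(2^B+1)+1+s+n\leq2^{2B+2},
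\]
because $1+s+n\leq n^2\leq2^{2B}$. By Lemma~\ref{lem:rank},
$\Delta(M)\leq2^{D(2B+2)}\leq2^{4DB}<2^{k/4}$.

Suppose instead that the circuit is of type (b). The rectangle $Z\times Y$ is large, and every
bottom or middle gate agrees with a comparison on it. Since $B\leq k/20$,
Lemma~\ref{lem:margin} gives $\Delta(M)\leq2^{k/20+3}(k+1)<2^{k/4}$.

\medskip
(iii) Here $m=\Theta(n^{2/3})$. Let $W$ be the number of wires of the original circuit. There are
$s\leq W+n\leq n^2$ bottom gates, and their fan-ins sum to at most $W+n$. Since
$(W+n)/m=O(n/\log^{3/2}n)$, condition \eqref{eq:budget} holds. Apply Lemma~\ref{lem:separation},
taking for $\omega_h$ the number of middle gates that read $g_h$. Then at most $4\pi W$ wires lead
from gates in $L$ to middle gates.

Call a middle gate \emph{wide} if more than $k/8$ of its inputs are in $L$. The number of wide gates
is at most
\[
\frac{32\pi W}{k}=O\!\left(\frac{W\sqrt{\log n}}{n^{2/3}}\right)=O\!\left(\frac{cn}{\log n}\right),
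\]
which is at most $n/(200\log n)$ when $c$ is small enough. By Lemma~\ref{lem:freezing}, all wide
gates depend only on $y$ on some large rectangle $Z'\times Y'\subseteq Z\times Y$. Every other
middle gate equals $[a_g(z)+b_g(y)\geq0]$ on this rectangle. Here $b_g$ is a linear form in at most
$k/8$ Boolean functions of $y$, so it takes at most $2^{k/8}$ values, whatever its coefficients
are.

Let $V$ be spanned by the indicators of the level sets of these functions $b_g$, by the constant
$1$, by the gates in $L$, and by the wide gates. Then $V$ contains every row of every bottom or
middle gate, and $\dim V\leq W2^{k/8}+1+s<2^{k/4}$. Lemma~\ref{lem:rank} with $D=1$ completes the
proof.
\end{proof}

\section{Superlinear Lower Bounds in Depth Two and Depth Three}\label{sec:lower}

Identify $\{0,1\}^k$ with the field $\F_{2^k}$ by means of a basis over $\F_2$. Read $z$ as a list
of field elements $z_0,\dots,z_{m-1}$, and let $P_z(y)=\sum_{i=0}^{m-1}z_iy^i$. Define
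\begin{equation}\label{eq:function}
f_{k,m}(z,x)=\mbox{the first bit of }P_z(y(x)).
\end{equation}
A representation of $\F_{2^k}$ can be found deterministically in time polynomial in $k$
\cite{Shoup90}. So $f_{k,m}$ can be evaluated in time polynomial in $n$. To obtain a function of
every input length $N$, we specify $k=k(N)$, put $m=2\lfloor N/(4k)\rfloor$, and ignore the fewer
than $4k$ remaining variables. In all our applications $k=o(N)$, so $n=(1-o(1))N$.

\begin{lemma}\label{lem:hard}
The function $f_{k,m}$ is not reducible.
\end{lemma}
\begin{proof}
For every restriction $\rho$, the matrix $M_{f_{k,m},\rho}$ is the same matrix $H$, whose entry
$H(z,y)$ is determined by the first bit of $P_z(y)$. Let $z$ be uniform. By interpolation, the
values of $P_z$ at any $m$ distinct points are independent and uniform. Hence the entries of row $z$
are $m$-wise independent uniform signs.

Let $Z\times Y$ be large, let $M$ be the corresponding submatrix of $H$, and let $v\in\R^Y$ be a unit
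vector. Put $R(z)=\sum_{y\in Y}v_yH(z,y)$. The $m$-th moment of $R$ is the same as for fully
independent signs. Since $m$ is even, it is at most the $m$-th moment of a standard Gaussian, so
$\E_zR(z)^m\leq m^{m/2}$. The density of $Z$ is at least $2^{-n/16}=2^{-km/8}$. By Jensen's
inequality,
\[
\E_{z\in Z}R(z)^2\leq\bigl(\E_{z\in Z}R(z)^m\bigr)^{2/m}
\leq\bigl(2^{km/8}m^{m/2}\bigr)^{2/m}=2^{k/4}m.
\]
Thus $\|M\|^2\leq|Z|\,2^{k/4}m$. We also have $2m\leq n\leq2^{k/4}$, and therefore
\[
\Delta(M)^2\geq\frac{|Y|}{2^{k/4}m}\geq\frac{2^{3k/4}}{2m}\geq2^{k/2}.\qedhere
\]
\end{proof}

Each case of Theorem~\ref{thm:technical} now becomes a lower bound. We begin with depth three.

\begin{theorem}\label{thm:gates}
Let $B\geq\log n$, $D\geq1$, $k\geq20DB$ and $m\geq\log^4n$. Consider a depth-three circuit for
$f_{k,m}$ whose bottom gates are arbitrary threshold gates, and which is of type (a) or (b) in
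Theorem~\ref{thm:technical}(ii). Then the number of bottom gates is
\[
\Omega\!\left(\frac{n^{3/2}}{k^{1/2}\log^{3/2}n}\right).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hard} and Theorem~\ref{thm:technical}(ii), there are more than
$cn\sqrt m/\log^{3/2}n$ bottom gates. Substitute $m=n/(2k)$.
\end{proof}

\begin{corollary}\label{cor:weights}
Say that a depth-three circuit of threshold gates is \emph{$B$-bounded} if its output gate has
weight at most $2^B$, or if all its middle gates do. Fix $0<\varepsilon<1$. For each line of the
following table there is a function in P whose $B$-bounded circuits have the stated number of
gates.
\[
\begin{array}{l|l}
B & \mbox{number of gates}\\ \hline
(\log^2n)/20 & \Omega(n^{3/2}/\log^{5/2}n)\\
n^{1-\varepsilon} & \Omega(n^{1+\varepsilon/2}/\log^{3/2}n)\\
n/(100\log^4n) & \Omega(n\sqrt{\log n})
\end{array}
\]
In particular, the first line applies to $\THR\circ\MAJ\circ\THR$ circuits.
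\end{corollary}
\begin{proof}
Evaluate $B$ at the input length, and take $D=1$ and $k=\lceil20B\rceil$. In all three cases
$m\geq\log^4n$ and $2^B\geq n^2$. If there are more than $2^B$ middle gates, there is nothing to
prove. Otherwise the circuit is of type (a) or (b), and Theorem~\ref{thm:gates} applies.
\end{proof}

\begin{theorem}\label{thm:wires}
There is a function in P for which every depth-three circuit of threshold gates, with arbitrary real
weights, has $\Omega(n^{5/3}/\log^{3/2}n)$ wires.
\end{theorem}
\begin{proof}
Take $k=\lceil N^{1/3}\rceil$, and combine Lemma~\ref{lem:hard} with
Theorem~\ref{thm:technical}(iii).
\end{proof}

We conclude with the result on polynomial threshold gates.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a function in P with the following property. For every fixed $d\geq1$, every depth-two
circuit of polynomial threshold gates of degree $d$ that computes the function has at least
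$n^{3/2}/(\log n)^{O(d^2)}$ gates and at least $n^{5/2}/(\log n)^{O(d^2)}$ wires.
\end{theorem}
\begin{proof}
Take $k=\lceil\log^2N\rceil$. If the circuit has more than $n^3$ gates, both bounds hold. Otherwise,
by Lemma~\ref{lem:hard} and Theorem~\ref{thm:technical}(i), more than $n^{3/2}/(\log n)^{e_d}$ of its
bottom gates have fan-in greater than $m$. This proves the gate bound. Since
$m=\Omega(n/\log^2n)$, these gates alone account for the stated number of wires.
\end{proof}

\section{Final Comments and Open Problems}

The exponents $3/2$ and $5/2$ for depth-two threshold circuits hold for gates of any fixed degree,
and a single function witnesses this for all degrees. Theorem~\ref{thm:gates} is insensitive to
three features of the upper layers. The coefficients of the output gate may have unlimited
precision. The middle gates may apply arbitrary functions to their linear forms. There may also be
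far more middle gates than the bound counts, up to $2^B$ of them. On the other hand, our bounds
concern exact computation, whereas the depth-two bounds of \cite{KW16} also hold on average. The
reason is that Theorem~\ref{thm:forster} requires every sign to be correct.

The main question left open is whether some function in P needs $\omega(n)$ gates in unrestricted
threshold circuits of depth three. By Corollary~\ref{cor:weights}, a linear-size circuit for our
function must use weights of $\Omega(n/\log^4n)$ bits both in the middle layer and at the output.
Lemma~\ref{lem:separation} still removes the bottom layer of such a circuit. What is missing is a
two-party statement: is there an explicit matrix that, on every large rectangle, differs from the
sign of each real combination of $O(n)$ comparisons? We also do not know whether the exponent $5/3$
in Theorem~\ref{thm:wires} can be raised to $2$, or whether $\THR\circ\MAJ\circ\THR$ circuits for
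some function in P need a superquadratic number of wires.

\appendix

\section{Proof of Proposition~\ref{prop:live}}\label{app:live}

A gate that reads no free variable of $x$ has constant rows, so it is not live. Each variable of $x$
is free with probability $1/m$. This gives the bound $t/m$.

For the other bound, fix $z$ and condition on the partition into $m$ blocks described in
Section~\ref{sec:matrices}. Encode the variables of $x$ by signs $\xi_i\in\{-1,1\}$. The gate then
has the form $[\theta+S_1+\dots+S_m\geq0]$, where $S_j=\sum_iw_i\xi_i$ is summed over the $j$-th
block. Let $\nu_j^2=\sum_iw_i^2$, summed over the same block, and number the blocks so that
$\nu_1\geq\dots\geq\nu_m$.

Suppose that block $\ell$ is left free. If $\nu_\ell=0$, the gate is not live, so assume
$\nu_\ell>0$. Put $\lambda=\sqrt{2\ln Q}$ and $U=\theta+\sum_{j\neq\ell}S_j$. By Hoeffding's
inequality, each of the events $S_\ell\geq\lambda\nu_\ell$ and $S_\ell\leq-\lambda\nu_\ell$ holds for
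at most a $1/Q$ fraction of the columns. A live gate takes each value on more than this fraction of
the columns. So the gate can be live only if $|U|\leq\lambda\nu_\ell$.

Since $\E S_j^4\leq3\nu_j^4$, the Paley--Zygmund inequality gives
$\Pr[|S_j|\geq\nu_j/2]\geq3/16$. Let $I$ be the set of indices $j<\ell$ with
$|S_j|\geq\nu_\ell/2$. The sums $S_j$ are independent, so $|I|$ stochastically dominates a binomial
variable with $\ell-1$ trials and success probability $3/16$. Hence
\[
\E\,\frac1{|I|+1}\leq\frac{16}{3\ell}.
\]

Condition on $|S_j|$ for all $j\neq\ell$, and on the signs of those $S_j$ with $j\notin I$. The signs
of the $S_j$ with $j\in I$ remain independent and uniform. Changing any nonempty set of them from
negative to positive increases $U$ by at least $\nu_\ell$. So the sign vectors that place $U$ in a
given half-open interval of length $\nu_\ell$ form an antichain. By Sperner's theorem, as in
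\cite{Erdos45}, their probability is at most
\[
2^{-|I|}\binom{|I|}{\lfloor|I|/2\rfloor}\leq\frac1{\sqrt{|I|+1}}.
\]
At most $2\lambda+1$ such intervals are needed to cover $[-\lambda\nu_\ell,\lambda\nu_\ell]$. By
Jensen's inequality,
\[
\Pr\bigl[\,|U|\leq\lambda\nu_\ell\,\bigr]\leq(2\lambda+1)\sqrt{\frac{16}{3\ell}}.
\]
Finally, $\ell$ is uniform in $\{1,\dots,m\}$, and $\sum_{\ell=1}^m\ell^{-1/2}\leq2\sqrt m$. The gate
is therefore live with probability at most $5(2\lambda+1)/\sqrt m$. Since
$\lambda=O(\sqrt{\log n})$, the proposition follows. \hfill$\square$

\end{document}
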